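\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\title[The extension class via a wandering vector]{The extension class of a Cuntz--Pimsner algebra via a wandering vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\res}{res}
\newcommand{\extcls}{[\operatorname{ext}]}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
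\newcommand{\ee}{\mathrm{e}}
\newcommand{\lip}[2]{{}_A(#1\mid #2)}
\newcommand{\rip}[2]{(#1\mid #2)_A}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rennie, Robertson and Sims which represents the
Toeplitz extension of a finitely generated bi-Hilbertian bimodule by an explicit Kasparov
module. The proof uses just one property of their expectation: its cyclic vector is
wandering. The Fock projection then satisfies a Wold-type identity, from which we read
off that its commutators with the generators have rank at most one. We also obtain a
representative when their hypothesis on the Jones--Watatani indices fails.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz--Pimsner algebra $\Oo_E$ of a finitely generated correspondence $E$ over a
unital $C^*$-algebra $A$ is defined in \cite{Pimsner} by an extension
\begin{equation}\label{eq:ext}
0\to \End^0_A(F_E)\to \Tt_E\stackrel{q}{\to}\Oo_E\to 0,
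\end{equation}
in which $F_E$ is the Fock module. The boundary maps in Pimsner's exact sequences are
products with the class of~\eqref{eq:ext} in $KK^1(\Oo_E,A)$, so one would like a concrete
cycle for this class.

Rennie, Robertson and Sims found such a cycle when $E$ is bi-Hilbertian \cite{KPW04} and
the Jones--Watatani indices of its tensor powers satisfy a convergence hypothesis. They
construct an expectation $\Phi_\infty:\Oo_E\to A$ and use it to complete $\Oo_E$ to a
Hilbert $A$-module. Their main theorem \cite[Theorem~3.14]{RRS} says that this module
contains $F_E$ as the range of a projection $P$, and that $2P-1$ gives a Kasparov module
representing~\eqref{eq:ext}. The theorem is the starting point for the unbounded
representative in \cite{GMR}, and it is carried over to non-unital algebras in \cite{AR}.
Both of these papers rely on the original proof.

That proof constructs $\Phi_\infty$ as a residue, and uses the resulting formula to
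evaluate $P$ on a spanning family. It then computes the commutators of $P$ on that family,
case by case according to degree, and finishes with the gauge-invariant uniqueness
theorem.

Our proof follows the case $A=E=\C$. There $\Oo_E$ is generated by the bilateral shift $U$
on $\ell^2(\Z)$, and $P$ projects onto $\ell^2(\N)$. If $P_0$ is the projection onto the
wandering vector $\delta_0$, then $P=P_0+UPU^*$, and multiplying on the right by $U$ gives
$[P,U]=P_0U$. In general, the class $\Omega$ of $1\in\Oo_E$ is a wandering vector, and for
a frame $(e_i)$ of $E$ we have
\[
P=\Theta_{\Omega,\Omega}+\sum_i S_{e_i}PS_{e_i}^*.
\]
Multiplying on the right by a generator $S_e$ gives $[P,S_e]=\Theta_{\Omega,\Omega}S_e$.
Compression by $P$ is therefore multiplicative modulo compacts, and so the extension can
be identified by looking at generators alone. We need neither the values of $P$ on a
spanning family, nor a division into cases, nor the gauge action and its uniqueness
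theorem. The expectation itself is a pointwise limit of contractions, so its construction
needs no residues and no rate of convergence. We do not assume that $A$ is nuclear.

The expectation, the module and the projection are those of \cite{RRS}. The basic
properties of the index come from \cite{KPW04}, and the description of $\Phi_\infty$ as a
limit on spanning elements is recorded in \cite[Section~1.2]{GMR}; we prove what we need
of these. Wandering subspaces and the Wold decomposition were developed for row isometries
in \cite{Popescu} and for correspondences in \cite{MS}. Related projections for
Cuntz--Krieger algebras appear in \cite{GM}.

Section~\ref{sec:bimods} fixes notation and recalls how an extension determines a Kasparov
class. In Section~\ref{sec:main} we construct $\Phi_\infty$ and prove the theorem
(Theorem~\ref{thm:main}). We end by noting that a normalisation going back to
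\cite{KPW98} yields a representative for every finitely generated bi-Hilbertian bimodule,
including some for which the convergence hypothesis is false.

\section{Bimodules and their extensions}\label{sec:bimods}

Fix a separable unital $C^*$-algebra $A$. For a right Hilbert $A$-module $X$, the
adjointable and the compact operators are written $\End_A(X)$ and $\End^0_A(X)$, and
$\Theta_{x,y}z=x\rip{y}{z}$.

\begin{defn}
A \emph{finitely generated correspondence} over $A$ is a right Hilbert $A$-module $E$ with
a unital injective homomorphism $A\to\End_A(E)$, which admits a finite \emph{frame}; that
is, there are $e_1,\dots,e_N\in E$ with $\sum_i\Theta_{e_i,e_i}=\Id_E$. We call $E$ a
\emph{finitely generated bi-Hilbertian bimodule} if, in addition, it is full, and is a
full left Hilbert $A$-module under an inner product satisfying
$\lip{ea}{f}=\lip{e}{fa^*}$.
\end{defn}

This covers the bimodules of \cite[Theorem~3.14]{RRS}: finitely generated projective
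Hilbert modules have finite frames, and left fullness makes the left action injective.

\subsection{The extension and its class}

Let $E$ be a finitely generated correspondence, and let $F_E=\bigoplus_{k\ge0}E^{\ox k}$,
where $E^{\ox0}=A$. The letters $\mu,\nu,\xi,\eta$ always stand for homogeneous elements
of $F_E$, and $|\xi|$ is the degree of $\xi$. The vectors
$e_\rho=e_{\rho_1}\ox\cdots\ox e_{\rho_k}$, indexed by the words $\rho$ of length $k$, form
a frame for $E^{\ox k}$; for the empty word we take $1\in A$. So
$Q_k=\sum_{|\rho|=k}\Theta_{e_\rho,e_\rho}$ is the projection of $F_E$ onto $E^{\ox k}$.

We recall the following from \cite{Pimsner}. The operators $T_\xi:\eta\mapsto\xi\ox\eta$
generate a $C^*$-algebra $\Tt_E\subset\End_A(F_E)$, which is the closed span of the
$T_\mu T_\nu^*$ and contains $\End^0_A(F_E)$. The quotient $\Oo_E$ in~\eqref{eq:ext}
contains a copy of $A$, and the elements $S_\xi=q(T_\xi)$ satisfy
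\begin{equation}\label{eq:relations}
S_\mu S_\xi=S_{\mu\ox\xi},\qquad\text{and}\qquad
S_\mu^*S_\xi=S_{T_\mu^*\xi}\quad\text{if }|\xi|\ge|\mu|.
\end{equation}
Here $T_\mu^*\xi$ has degree $|\xi|-|\mu|$, and it equals $\rip{\mu}{\xi}$ when
$|\xi|=|\mu|$.

Put $J=\End^0_A(F_E)$, and let $[F_E]\in KK(J,A)$ be the class of the imprimitivity
bimodule $F_E$. We use the standard correspondence between semisplit extensions and odd
Kasparov modules \cite[Section~7]{Kas}, \cite[Section~17.6]{Bla} in the following form
(see also \cite[Section~3.2]{AM}). Suppose that $\Oo_E$ is represented on a countably
generated Hilbert $A$-module $X$, and that $V:F_E\to X$ is an adjointable isometry with
\begin{equation}\label{eq:dilation}
[VV^*,S]\in\End^0_A(X)\quad\text{and}\quad V^*SV+J=S\qquad\text{for all }S\in\Oo_E,
\end{equation}
the equality being in $\End_A(F_E)/J\supset\Oo_E$. Then $S\mapsto V^*SV$ is a completely
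positive splitting of~\eqref{eq:ext}, the extension has a class
$\extcls\in KK^1(\Oo_E,J)$, and the odd Kasparov module $(\Oo_E,X,2VV^*-1)$ represents
$\extcls\ox_J[F_E]$. Indeed, tensoring with the conjugate module $\overline{F_E}$ gives a
Kasparov module over $J$ whose compression to $F_E\ox_A\overline{F_E}\cong J$ lifts the
Busby invariant of~\eqref{eq:ext}. This module represents $\extcls$ by definition, and the
product with $[F_E]$ cancels the factor $\overline{F_E}$.

\subsection{The Jones--Watatani indices}

Now let $E$ be a finitely generated bi-Hilbertian bimodule. Since the $e_\rho$ are a
frame, $E^{\ox k}$ is just the algebraic tensor power over $A$. It carries the usual left
inner product, determined by $\lip{a}{b}=ab^*$ on $A$ and by
\begin{equation}\label{eq:left}
\lip{\xi\ox\mu}{\eta\ox\nu}=\lip{\xi\,\lip{\mu}{\nu}}{\eta}
\qquad\text{for }|\xi|=|\eta|,\ |\mu|=|\nu|.
\end{equation}
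These inner products are full, because $1$ is a finite sum of left inner products from
$E$. Define $\Phi_k:\End_A(F_E)\to A$ by
$\Phi_k(T)=\sum_{|\rho|=k}\lip{Q_kTe_\rho}{e_\rho}$.

\begin{lemma}[cf.\ \cite{KPW04}]\label{lem:index}
We have $\Phi_k(\Theta_{\xi,\eta})=\lip{\xi}{\eta}$ for $\xi,\eta\in E^{\ox k}$. The map
$\Phi_k$ is positive and $A$-bilinear, and the index
$\ee^{\beta_k}:=\Phi_k(1)=\sum_{|\rho|=k}\lip{e_\rho}{e_\rho}$ is positive, central and
invertible.
\end{lemma}

\begin{proof}
First,
\[
\Phi_k(\Theta_{\xi,\eta})=\sum_{\rho}\lip{\xi\rip{\eta}{e_\rho}}{e_\rho}
=\sum_\rho\lip{\xi}{e_\rho\rip{e_\rho}{\eta}}=\lip{\xi}{\eta}.
\]
Since $\Phi_k(T)=\Phi_k(Q_kTQ_k)$ and $Q_k$ commutes with $A$, it is enough to consider
operators $R$ on $E^{\ox k}$. Positivity follows from
$RR^*=\sum_\rho\Theta_{Re_\rho,Re_\rho}$. Bilinearity follows from
$R=\sum_\rho\Theta_{Re_\rho,e_\rho}$ and $a\Theta_{\xi,\eta}b=\Theta_{a\xi,b^*\eta}$. Hence
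$\Phi_k(1)$ is central and the range of $\Phi_k$ is an ideal. This ideal is dense by
fullness, so $1=\Phi_k(R)$ for some $R$, which we may take to be self-adjoint. Then
$1\le\|R\|\,\Phi_k(1)$.
\end{proof}

\section{A Kasparov module from a wandering vector}\label{sec:main}

We isolate the property of $\Phi_\infty$ on which the theorem depends.

\begin{defn}
Let $E$ be a finitely generated correspondence. A \emph{wandering expectation} is a unital
positive $A$-bilinear map $\Phi:\Oo_E\to A$ such that $\Phi(S_\xi)=0$ whenever $|\xi|\ge1$.
\end{defn}

\subsection{The expectation as a limit}

For a finitely generated bi-Hilbertian bimodule, consider the condition that
\begin{equation}\label{eq:hyp}
\tilde\eta:=\lim_{k\to\infty}\ee^{-\beta_k}\,\eta\,\ee^{\beta_{k-|\eta|}}
\quad\text{exists for every homogeneous }\eta\in F_E.
\end{equation}
The hypothesis of \cite[Theorem~3.14]{RRS} is that~\eqref{eq:hyp} holds with error
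$O(k^{-\delta})$, for some $\delta>0$ depending on $\eta$.

\begin{prop}\label{prop:limit}
If $E$ satisfies~\eqref{eq:hyp}, then the formula
\[
\Phi_\infty(q(T))=\lim_{k\to\infty}\Phi_k(T)\ee^{-\beta_k},\qquad T\in\Tt_E,
\]
defines a wandering expectation.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:index}, the maps $\Phi_k(\cdot)\ee^{-\beta_k}$ are unital, positive and
$A$-bilinear, and in particular contractive. They vanish on $T_\xi T_\eta^*$ if
$|\xi|\neq|\eta|$. If $|\xi|=|\eta|=n\le k$, then
$Q_kT_\xi T_\eta^*Q_k=T_\xi Q_{k-n}T_\eta^*
=\sum_{|\rho|=k-n}\Theta_{\xi\ox e_\rho,\eta\ox e_\rho}$, so Lemma~\ref{lem:index}
and~\eqref{eq:left} give (cf.\ \cite[Lemma~3.2]{RRS})
\begin{equation}\label{eq:value}
\Phi_k(T_\xi T_\eta^*)\ee^{-\beta_k}
=\lip{\xi\ee^{\beta_{k-n}}}{\eta}\,\ee^{-\beta_k}
=\lip{\xi}{\ee^{-\beta_k}\eta\,\ee^{\beta_{k-n}}}.
\end{equation}
This tends to $\lip{\xi}{\tilde\eta}$, because the map
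$\mu\mapsto\lip{\xi}{\mu}=\Phi_n(\Theta_{\xi,\mu})$ is bounded. So our contractions
converge pointwise on a dense subspace, and hence on all of $\Tt_E$. The limit is unital,
positive and $A$-bilinear, and it vanishes on $T_\xi=T_\xi T_1^*$ for $|\xi|\ge1$. It also
vanishes on $J$, since $\Phi_k(\Theta_{\xi,\eta})=0$ for $k>|\xi|$, so it descends to
$\Oo_E$.
\end{proof}

\begin{rmk}\label{rmk:residue}
Under the hypothesis of \cite{RRS}, this is the expectation defined there as a residue.
For then~\eqref{eq:value} shows that $c_k:=\Phi_k(T_\xi T_\eta^*)\ee^{-\beta_k}$ differs
from $c:=\Phi_\infty(S_\xi S_\eta^*)$ by $O(k^{-\delta})$. Also
$(1+k^2)^{-s/2}=k^{-s}(1+O(k^{-2}))$, uniformly for $s$ near $1$. Hence
$\sum_{k}c_k(1+k^2)^{-s/2}-c\,\zeta(s)$ extends holomorphically to a neighbourhood of
$s=1$, where $\zeta$ is Riemann's function, and so
\[
\res_{s=1}\sum_{k\ge0}\Phi_k(T_\xi T_\eta^*)\ee^{-\beta_k}(1+k^2)^{-s/2}
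=\Phi_\infty(S_\xi S_\eta^*).
\]
This is the defining formula in \cite[Proposition~3.5]{RRS}.
\end{rmk}

\subsection{The Fock projection and the extension class}

Given a wandering expectation $\Phi$, let $X=(\Oo_E)^\Phi_A$ be the Hausdorff completion
of $\Oo_E$ for the inner product $\rip{S}{S'}=\Phi(S^*S')$. It is countably generated,
since $\Oo_E$ is separable, and $\Oo_E$ acts on it adjointably by left multiplication.
Write $\Omega\in X$ for the class of $1$, and put $W_\xi=S_\xi\Omega$. The vectors
$S_\mu S_\nu^*\Omega$ span a dense subspace of $X$.

By Proposition~\ref{prop:limit} and Remark~\ref{rmk:residue}, the case $\Phi=\Phi_\infty$
of the next result contains \cite[Theorem~3.14]{RRS}.

\begin{thm}\label{thm:main}
Let $E$ be a finitely generated correspondence over $A$ with frame $e_1,\dots,e_N$, let
$\Phi$ be a wandering expectation, and let $X=(\Oo_E)^\Phi_A$.
\begin{enumerate}
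\item The sum $P=\sum_{k\ge0}\sum_{|\rho|=k}\Theta_{W_{e_\rho},W_{e_\rho}}$ is strictly
convergent in $\End_A(X)$ and is a projection. The map $\xi\mapsto W_\xi$ extends to an
isometric isomorphism $V$ from $F_E$ onto $PX$.
\item For $a\in A$ and $e\in E$ we have $[P,a]=0$ and
$[P,S_e]=\Theta_{\Omega,S_e^*\Omega}$. For every $S\in\Oo_E$, the commutator $[P,S]$ is
compact.
\item The triple $(\Oo_E,X,2P-1)$ is an odd Kasparov module, and its class in
$KK^1(\Oo_E,A)$ is $\extcls\ox_{\End^0_A(F_E)}[F_E]$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $\Phi$ is wandering, \eqref{eq:relations} gives
\begin{equation}\label{eq:wander}
\rip{S_\mu S_\nu^*\Omega}{W_\xi}=\Phi(S_\nu S_\mu^*S_\xi)=\Phi(S_{\nu\ox T_\mu^*\xi})=0
\qquad\text{if }|\xi|>|\mu|.
\end{equation}
Taking $\nu=1$, we see that $W_\mu\perp W_\xi$ when the degrees differ. When they agree,
$\rip{W_\mu}{W_\xi}=\Phi(\rip{\mu}{\xi})=\rip{\mu}{\xi}$. So $\xi\mapsto W_\xi$ extends to
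a module map $V:F_E\to X$ that preserves inner products. The submodules $VE^{\ox k}$ are
thus mutually orthogonal, with frames $(W_{e_\rho})_{|\rho|=k}$, and
$P_k=\sum_{|\rho|=k}\Theta_{W_{e_\rho},W_{e_\rho}}$ is the projection onto $VE^{\ox k}$.

By~\eqref{eq:wander}, $P_kS_\mu S_\nu^*\Omega=0$ for $k>|\mu|$. So the projections
$P_0+\dots+P_n$ converge pointwise on a dense subspace. Being uniformly bounded and
self-adjoint, they converge strictly to a projection $P$, whose range is the closed span
$VF_E$ of the $VE^{\ox k}$. In particular, $V:F_E\to X$ has adjoint $V^{-1}P$, and
$VV^*=P$.

(2) By~\eqref{eq:relations} we have $S_\xi V=VT_\xi$. So $PX$ is invariant under the
self-adjoint algebra $A$, and therefore $P$ commutes with $A$. Since
$W_{e_i\ox e_\rho}=S_{e_i}W_{e_\rho}$, splitting off the first term of the series for $P$
gives
\[
P=\Theta_{\Omega,\Omega}+\sum_{i=1}^N S_{e_i}PS_{e_i}^*.
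\]
Multiplying on the right by $S_e$, we obtain
\[
PS_e-\Theta_{\Omega,S_e^*\Omega}=\sum_i S_{e_i}P\,\rip{e_i}{e}
=\sum_i S_{e_i\rip{e_i}{e}}P=S_eP.
\]
The elements $S$ for which $[P,S]$ is compact form a $C^*$-subalgebra of $\Oo_E$. It
contains $A$ and every $S_e$, so it is all of $\Oo_E$.

(3) For $S,S'\in\Oo_E$, part~(2) shows that
\[
V^*SS'V-(V^*SV)(V^*S'V)=V^*[P,S]S'V\in J.
\]
So $S\mapsto V^*SV+J$ is a $*$-homomorphism from $\Oo_E$ to $\End_A(F_E)/J$. It fixes each
$S_\xi$, because $V^*S_\xi V=T_\xi$, and hence it fixes every $S\in\Oo_E$. Thus both
conditions in~\eqref{eq:dilation} hold.
\end{proof}

\subsection{Normalising the index}

The extension~\eqref{eq:ext} does not depend on the left inner product, so we are free to
change it. Division by the index was used to construct an expectation of $\Oo_E$ onto $A$
in \cite[Lemma~2.6]{KPW98}, and the same device removes the need to
check~\eqref{eq:hyp}.

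\begin{corl}\label{cor:all}
Let $E$ be any finitely generated bi-Hilbertian bimodule. With the left inner product
$\ee^{-\beta_1}\,\lip{\cdot}{\cdot}$, it satisfies~\eqref{eq:hyp} with $\tilde\eta=\eta$.
Hence $\Oo_E$ has a wandering expectation, and Theorem~\ref{thm:main} provides a Kasparov
module representing~\eqref{eq:ext}.
\end{corl}

\begin{proof}
Since $\ee^{-\beta_1}$ is positive, central and invertible, $E$ is bi-Hilbertian for the
new inner product. By~\eqref{eq:left}, the new indices satisfy $\ee^{\beta'_0}=1$ and
$\ee^{\beta'_{k+1}}=\ee^{-\beta_1}\sum_i\lip{e_i\ee^{\beta'_k}}{e_i}$. By induction they
all equal $1$, so the sequences in~\eqref{eq:hyp} are constant and
Proposition~\ref{prop:limit} applies.
\end{proof}

The original inner product can fail to satisfy~\eqref{eq:hyp}, even for a finite graph;
compare the question raised in \cite[Section~1.2]{GMR}.

\begin{exm}
Let $G$ have vertices $u,v,w$, a loop at $u$, an edge $f$ from $v$ to $u$, one edge from
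$w$ to $v$, and two edges from $v$ to $w$. Let $A=C(G^0)$ act on $E=C(G^1)$ on the left
through the range map and on the right through the source map, with inner products given
by summing over the fibres of these maps. Both maps are surjective, so $E$ is
bi-Hilbertian. The value of $\ee^{\beta_k}$ at a vertex $x$ is the number $n_k(x)$ of paths
of length $k$ with range $x$. We have $n_k(v)=2^{\lfloor k/2\rfloor}$ and
$n_{k+1}(u)=n_k(u)+n_k(v)$, whence $n_{2m}(u)=2^{m+1}-1$ and $n_{2m+1}(u)=3\cdot2^m-1$. So
\[
\ee^{-\beta_k}\,\delta_f\,\ee^{\beta_{k-1}}=\frac{n_{k-1}(v)}{n_k(u)}\,\delta_f
\]
tends to $\delta_f/4$ along even $k$ and to $\delta_f/3$ along odd $k$.
\end{exm}

\begin{rmk}
For bi-Hilbertian bimodules that are finitely generated and projective on both sides,
\cite[Theorem~1]{GMR} gives an unbounded representative of~\eqref{eq:ext} under two
assumptions. The first is~\eqref{eq:hyp} with error $O(k^{-\delta})$. The second is that on
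each $E^{\ox n}$ the map $\eta\mapsto\tilde\eta$ is the product of a projection and a left
multiplication by an element of $A$ that commutes with it. Both hold trivially for the
inner product of Corollary~\ref{cor:all}, so after normalising, that theorem applies to
every such bimodule.
\end{rmk}

\end{document}
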